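\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\perm}{\operatorname{perm}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Anti-coprime permutations and the gcd matrix]
{Anti-coprime permutations and the permanent of the gcd matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A(n)$ count the permutations $\sigma$ of $\{1,\dots,n\}$ with
$\gcd(j,\sigma(j))>1$ for all $j\ge2$. We prove that
$(n!/A(n))^{1/n}\sim c(\log n)^{e^{-\gamma}}$ for a constant $c>0$.
We also determine the permanent of the matrix $(\gcd(j,k)^s)_{j,k\le n}$ up to
a factor $e^{o(n)}$ for every $s>0$. There is a phase transition at $s=1$,
where the permanent is $n!\,(a+o(1))^n(\log n)^{\beta n}$ with
$\beta=0.58045\ldots$.
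\end{abstract}

\subjclass[2020]{11B75, 11N37, 15A15, 05A16}
\keywords{anti-coprime permutation, permanent, gcd matrix, least prime factor}
\maketitle

\section{Introduction}

In \cite{P1} Pomerance considered four counting problems for permutations
$\sigma$ of $[n]=\{1,\dots,n\}$. Three of the counts have since been found up
to a factor $e^{o(n)}$. Sah and Sawhney \cite{SS} proved that the number of
$\sigma$ with every $\gcd(j,\sigma(j))=1$ is $n!/(c_0+o(1))^n$, where
$c_0=2.65044\ldots$. McNew \cite{M} obtained limit theorems for the conditions
that one of $j,\sigma(j)$ divide the other, and that
$\operatorname{lcm}[j,\sigma(j)]\le n$.

The fourth problem asks for the number $A(n)$ of \emph{anti-coprime}
permutations, those with $\gcd(j,\sigma(j))>1$ for $2\le j\le n$. Pomerance
conjectured in \cite{P1}, and proved in \cite{P2}, that
\[
A(n)=n!/(\log n)^{(e^{-\gamma}+o(1))n},
\]
with $\gamma$ the Euler constant. This problem differs from the others in that
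no fixed set of primes comes close to determining the answer. Our first result
is the missing limit theorem.

\begin{theorem}\label{thm:A}
There is a constant $c>0$ such that, as $n\to\infty$,
\[
A(n)=\frac{n!}{\big((c+o(1))(\log n)^{e^{-\gamma}}\big)^n}.
\]
\end{theorem}

We deduce this from a sharper statement. Write $p(j)$ for the least prime
factor of $j$, and let $\ell_p$ be the number of $j\le n$ with $p(j)=p$. The
permutations that preserve least prime factors are anti-coprime, and there are
\[
A_0(n)=\prod_{p\le n}\ell_p!
\]
of them. This is essentially the construction used in \cite{P1}. It turns out
to miss the truth by an exponential factor and very little else.

\begin{theorem}\label{thm:kappa}
There is a constant $\kappa\ge2/\sqrt3$ such that
\[
A(n)=A_0(n)\,\kappa^n\exp\left(O\left(\frac{n(\log\log n)^2}{(\log n)^2}\right)\right).
\]
\end{theorem}

Both the coprime count and $A(n)$ are permanents of matrices whose entries
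depend only on $\gcd(j,k)$. The classical matrices of this kind are those of
Smith \cite{Sm}, with entries $\gcd(j,k)^s$. He evaluated their determinants in
1876, but we know of no earlier asymptotic study of their permanents
\[
G_s(n)=\sum_\sigma\prod_{j\le n}\gcd(j,\sigma(j))^s.
\]
For $s=1$, the identity permutation gives the lower bound $n!$, and the product
of the row sums gives the upper bound $n!\,(\log n)^{n\log2}e^{O(n)}$. The
truth lies strictly between these, and it involves the golden ratio. Put
\[
\theta=\frac{\sqrt5-1}2,\qquad \beta=2\log\frac1\theta-\theta^2=0.58045\ldots.
\]

\begin{theorem}\label{thm:G}
For each $s>0$ there is a constant $a_s>0$ such that, as $n\to\infty$,
\[
G_s(n)=(a_s+o(1))^n\times
\begin{cases}
n!&\text{if }s<1,\\
n!\,(\log n)^{\beta n}&\text{if }s=1,\\
n!^s&\text{if }s>1.
\end{cases}
\]
Moreover, uniformly for $n\ge3$ and $\frac12\le s\le\frac32$,
\begin{equation}\label{eq:uniform}
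G_s(n)^{1/n}\asymp n^{\max(1,s)}\min\left(\log n,\frac1{|s-1|}\right)^{\beta}.
\end{equation}
In particular, $a_s\asymp|s-1|^{-\beta}$ as $s$ approaches $1$ from either side.
\end{theorem}

These theorems fall short of asymptotic formulas with relative error $o(1)$,
and we do not find closed forms for $c$, $\kappa$ or $a_s$.

Throughout, we rescale a matrix so that its row sums are nearly equal and then
apply classical inequalities. This approach to permanents is well known; see
\cite{LSW}. The plan of first solving an optimization problem for the small
primes is taken from \cite[Section 5]{P1} and \cite{SS}. The work here lies in
handling the remaining primes, which contribute to the main term at every scale
up to $n$.

Theorems \ref{thm:A} and \ref{thm:kappa} are proved in Sections
\ref{sec:small}--\ref{sec:ub}, where we also describe a typical anti-coprime
permutation. Section \ref{sec:comp} has the numerical bound for $\kappa$, and
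Section \ref{sec:gcd} contains the proof of Theorem \ref{thm:G}.

\section{Preliminaries}\label{sec:pre}

The letters $p,q$ denote primes, and $\Omega(m)$ is the number of prime factors
of $m$ counted with multiplicity. We begin with four known facts about
matrices, in the forms we need. The first is the symmetric case of matrix
scaling \cite{SK}.

\begin{lemma}\label{lem:scale}
Let $B$ be a symmetric nonnegative matrix with positive diagonal, and let the
numbers $\delta_j$ be positive. There is a unique positive vector $x$ with
$x_j\sum_kB_{jk}\delta_kx_k=1$ for all $j$.
\end{lemma}
\begin{proof}
With $x_j=e^{t_j}$, the equations say that $t$ is a critical point of
$\frac12\sum_{j,k}B_{jk}\delta_j\delta_ke^{t_j+t_k}-\sum_j\delta_jt_j$. Because
of the diagonal terms, this function is strictly convex and tends to infinity
with $|t|$.
\end{proof}

The next is a weighted form of Br\`egman's inequality; compare Soules \cite{So}.

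\begin{lemma}\label{lem:upper}
Let $B$ be a square nonnegative matrix whose $j$th row has sum $R_j>0$ and
largest entry $m_j$. For any set $\mathcal I$ of rows,
\[
\log\perm B\le\sum_j(R_j-1)-\#\mathcal I
+O\Big(\sum_{j\in\mathcal I}\sqrt{m_jR_j}\Big).
\]
\end{lemma}
\begin{proof}
Let $t_j=\lfloor R_j/m_j\rfloor$ for $j\in\mathcal I$, and $t_j=1$ otherwise.
The entries of row $j$ lie in $[0,R_j/t_j]$, so the row is a convex combination
of vectors having $t_j$ entries $R_j/t_j$ and all other entries $0$. By
\cite{B}, a $0$--$1$ matrix with row sums $t_j$ has permanent at most
$\prod_jt_j!^{1/t_j}$. Since the permanent is linear in each row,
\[
\perm B\le\prod_jR_j\,t_j!^{1/t_j}/t_j.
\]
The $j$th factor is $R_j$ if $j\notin\mathcal I$. If $j\in\mathcal I$, it is
$(R_j+O(\sqrt{m_jR_j}))/e$ by Stirling's formula. Now use $\log z\le z-1$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $B$ be a symmetric $N\times N$ matrix of $0$'s and $1$'s, with $1$'s on the
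diagonal. If $Q$ is doubly stochastic and vanishes wherever $B$ does, then
\[
\log\perm B\ge-N-\sum_{j,k}Q_{jk}\log Q_{jk}.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:scale}, some matrix $D_{jk}=x_jB_{jk}x_k$ is doubly
stochastic. By the theorem of Egorychev \cite{E} and Falikman \cite{F},
$\perm D\ge N!/N^N\ge e^{-N}$. Hence
\[
\log\perm B\ge-N-2\sum_j\log x_j=-N-\sum_{Q_{jk}>0}Q_{jk}\log D_{jk}.
\]
Summing over the same pairs, we have
$\sum Q_{jk}\log(D_{jk}/Q_{jk})\le\sum(D_{jk}-Q_{jk})\le0$.
\end{proof}

\begin{lemma}[Marcus and Newman \cite{MN}]\label{lem:MN}
For vectors $u_1,\dots,u_N$ and $v_1,\dots,v_N$ in a real inner product space,
\[
\perm(u_j\cdot v_k)^2\le\perm(u_j\cdot u_k)\,\perm(v_j\cdot v_k).
\]
\end{lemma}

We also use some standard estimates from number theory. If $Q$ is a product of
primes not exceeding $z$, where $z\ge2$, and $X=z^u$ with $u\ge1$, then the
fundamental lemma of the sieve \cite[Theorem 2.5]{HR} gives
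\begin{equation}\label{eq:FL}
\#\{m\le X:\gcd(m,Q)=1\}
=X\frac{\varphi(Q)}Q\Big(1+O\big(e^{-u}+e^{-\sqrt{\log X}}\big)\Big).
\end{equation}
Let $\Phi(X,z)$ count the $m\le X$ with no prime factor below $z$. For $z\ge2$
we have $\Phi(X,z)\ll1+X/\log z$, and $\Phi(X,z)\gg X/\log z$ if also
$z\le X/2$. For $X=z^u$ with $u\ge1$,
\begin{equation}\label{eq:Buch}
\Phi(X,z)=\frac X{\log z}\left(\omega(u)+O\Big(\frac1{\log z}+\frac zX\Big)\right),
\end{equation}
where $\omega(u)=e^{-\gamma}+O(e^{-u})$ is Buchstab's function; see
\cite[Chapter III.6]{T}. Note that $\ell_p=\Phi(n/p,p)$. Lastly, for fixed
$0<t\le1$ there is a constant $C_t>0$ with
\begin{equation}\label{eq:SD}
T_t(X):=\sum_{m\le X}t^{\Omega(m)}\sim C_tX(\log X)^{t-1};
\end{equation}
see \cite[Chapter II.6]{T}. So $T_t(X)\asymp X(\log2X)^{t-1}$ for all $X\ge1$.

\section{The small primes}\label{sec:small}

Let $y\ge2$ and let $P$ be the product of the primes up to $y$. For $d\mid P$,
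the integers $j$ with $\gcd(j,P)=d$ have density $\delta_d=\varphi(P/d)/P$. The
integers with least prime factor $p$ have density
\[
\lambda_p=\frac1p\prod_{q<p}\Big(1-\frac1q\Big).
\]
Until the end of Section \ref{sec:comp}, $d$ and $d'$ run over the divisors of
$P$ greater than $1$. By Lemma \ref{lem:scale} there are unique positive numbers
$x_d$ with
\begin{equation}\label{eq:x}
x_d\sum_{\gcd(d,d')>1}\delta_{d'}x_{d'}=1\quad\text{for all }d.
\end{equation}
Define $\kappa_y$ by
\[
\log\kappa_y=-2\sum_d\delta_d\log x_d-\sum_{p\le y}\lambda_p\log\lambda_p.
\]
We do not solve \eqref{eq:x}. The following bounds are all that we need.

\begin{lemma}\label{lem:x}
We have $S:=\sum_d\delta_dx_d\ll\sqrt y/\log y$, and $1/y\le x_d\le y^2$ for
every $d$.
\end{lemma}
\begin{proof}
For $p\le y$ let $S_p=\sum_{p\mid d}\delta_dx_d$. If $p\mid d$, then
\eqref{eq:x} gives $x_dS_p\le1$. Multiplying by $\delta_d$ and summing over
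these $d$, we get $S_p^2\le1/p$. So $S\le\sum_{p\le y}p^{-1/2}$, which proves
the first assertion and shows that $S\le y$. By \eqref{eq:x} again,
$x_d\ge1/S\ge1/y$. Hence $S_p\ge1/(py)$, and $x_d\le1/S_p\le y^2$ for $p\mid d$.
\end{proof}

From now until the end of the proof of Proposition \ref{prop:ub}, $n$ is large
and
\begin{equation}\label{eq:y}
2\le y\le y_0:=n^{1/(8\log\log n)},\qqu\eta=(\log n)^{-4}.
\end{equation}
Implied constants are absolute. We sort the integers $j$ in $[2,n]$ according to
$d(j)=\gcd(j,P)$. Say $j$ is \emph{rough} if $d(j)=1$, \emph{ordinary} if
$1<d(j)\le\sqrt n$, and \emph{exceptional} otherwise.

By \eqref{eq:FL}, for $d\le\sqrt n$ and $p\le y$,
\begin{equation}\label{eq:counts}
\#\{j\le n:d(j)=d\}=n\delta_d(1+O(\eta)),\qquad \ell_p=n\lambda_p(1+O(\eta)).
\end{equation}
Also, with $\alpha=1/\log y$,
\begin{equation}\label{eq:Rankin}
\sum_{d>\sqrt n}\delta_d\le n^{-\alpha/2}\prod_{p\le y}\Big(1+\frac{p^\alpha-1}p\Big)\ll\eta.
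\end{equation}
Since $\sum_d\delta_d=\sum_{p\le y}\lambda_p$, it follows that there are
$O(\eta n)$ exceptional numbers. We have $\log x_d=O(\log n)$ by Lemma
\ref{lem:x}, so these estimates and Stirling's formula give
\begin{equation}\label{eq:main}
\sum_{j\text{ ord.}}\Big(\log\frac n{x_{d(j)}^2}-1\Big)
=\sum_{p\le y}\log\ell_p!+n\log\kappa_y+O\Big(\frac n{(\log n)^3}\Big).
\end{equation}

\section{The lower bound}\label{sec:lb}

\begin{proposition}\label{prop:lb}
Uniformly in the range \eqref{eq:y},
\[
A(n)\ge A_0(n)\,\kappa_y^n\exp\big(O(n/(\log n)^3)\big).
\]
\end{proposition}
\begin{proof}
We fix the exceptional numbers, permute the rough numbers so as to preserve
least prime factors, and permute the ordinary numbers among themselves. The
second step can be done in $\prod_{p>y}\ell_p!$ ways. The third can be done in
at least $\perm B$ ways, where $B$ is indexed by the ordinary numbers, with
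$B_{jk}=1$ if $\gcd(d(j),d(k))>1$ and $B_{jk}=0$ otherwise.

For $j\ne k$ put
\[
Q_{jk}=(1-C\eta)B_{jk}\,x_{d(j)}x_{d(k)}/n.
\]
If the constant $C$ is large enough, \eqref{eq:x} and \eqref{eq:counts} show
that each row has sum at most $1$. We may thus choose $Q_{jj}\ge0$ so that $Q$
is doubly stochastic. By \eqref{eq:x} and \eqref{eq:Rankin},
\[
\sum_{\substack{d,d'\le\sqrt n\\ \gcd(d,d')>1}}\delta_d\delta_{d'}x_dx_{d'}
\ge\sum_d\delta_d-2\sum_{d>\sqrt n}\delta_d=\sum_d\delta_d+O(\eta).
\]
Together with \eqref{eq:counts}, this shows that
$\sum_jQ_{jj}\ll\eta n+y^4\ll\eta n$. Therefore
\begin{align*}
-\sum_{j,k}Q_{jk}\log Q_{jk}&\ge\sum_{j\ne k}Q_{jk}\log\frac n{x_{d(j)}x_{d(k)}}
=\sum_j(1-Q_{jj})\log\frac n{x_{d(j)}^2}\\
&=\sum_j\log\frac n{x_{d(j)}^2}+O(\eta n\log n).
\end{align*}
The proposition follows from Lemma \ref{lem:lower} and \eqref{eq:main}.
\end{proof}

\section{The upper bound}\label{sec:ub}

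We must show that little is gained from the pairs that the last construction
left out.

\begin{proposition}\label{prop:ub}
Uniformly in the range \eqref{eq:y},
\[
A(n)\le A_0(n)\,\kappa_y^n\exp\big(O(n/(\log y)^2)\big).
\]
\end{proposition}
\begin{proof}
For $p\le\sqrt n$ let $\ell_p^*=\ell_p+\sqrt n/\log n$, so that
$\ell_p^*\asymp n/(p\log p)$. For $\sqrt n<p\le n$ let $\ell_p^*=\ell_p=1$. Give
the integers $j$ in $[2,n]$ the weights
\[
w_j=\begin{cases}
x_{d(j)}/\sqrt n&\text{if $j$ is ordinary},\\
(\ell_{p(j)}^*)^{-1/2}&\text{if $j$ is rough},\\
n^{-2}&\text{if $j$ is exceptional}.
\end{cases}
\]
Let $\mathcal I$ consist of all these $j$ except the primes above $\sqrt n$.
Then $w_j\le n^{-1/5}$ for $j\in\mathcal I$, and $w_j=1$ otherwise. Let
$B_{jk}=w_jw_k$ if $\gcd(j,k)>1$, and $B_{jk}=0$ if not. Thus
\[
A(n)=\perm B\cdot\prod_jw_j^{-2}.
\]
We claim that
\begin{equation}\label{eq:total}
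\sum_{j,k}B_{jk}\le n+O\big(n/(\log y)^2\big).
\end{equation}
Granting this, Lemma \ref{lem:upper} and the Cauchy--Schwarz inequality give
\[
\log A(n)\le\sum_{j\in\mathcal I}(-2\log w_j-1)+O\big(n/(\log y)^2\big).
\]
The sum over ordinary $j$ is evaluated in \eqref{eq:main}, and the exceptional
$j$ contribute $O(\eta n\log n)$. For $y<p\le\sqrt n$, the numbers with least
prime factor $p$ contribute
\[
\ell_p(\log\ell_p^*-1)\le\ell_p(\log\ell_p-1)+\ell_p^*-\ell_p
\le\log\ell_p!+\frac{\sqrt n}{\log n}.
\]
As $\pi(\sqrt n)\sqrt n/\log n\ll n/(\log n)^2$, the proposition follows.

It remains to prove \eqref{eq:total}. Pairs with an exceptional member
contribute $O(1)$. By \eqref{eq:x} and \eqref{eq:counts}, pairs of ordinary
numbers with a common prime factor up to $y$ contribute at most
$\sum_{p\le y}\ell_p+O(\eta n)$. Every other pair has a common prime factor
$p>y$. These pairs contribute at most
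\[
\sum_{y<p\le n}(X_p+Y_p+Z_p)^2,
\]
where $X_p$ is the total weight of the numbers with least prime factor $p$,
$Y_p$ is that of the other rough multiples of $p$, and $Z_p$ is that of the
ordinary multiples of $p$. Since $X_p^2=\ell_p^2/\ell_p^*\le\ell_p$ and
$\sum_p\ell_p=n-1$, it suffices to show that
\begin{equation}\label{eq:cross}
\sum_{y<p\le n}\big((X_p+Y_p+Z_p)^2-X_p^2\big)\ll\frac n{(\log y)^2}.
\end{equation}

A number counted in $Y_p$ has least prime factor $q\le\min(p,n/p)$, and there
are $\Phi(n/(pq),q)$ such numbers for each $q$. So
\[
Y_p\ll\sum_{q\le\min(p,n/p)}\sqrt{\frac{q\log q}n}\Big(\frac n{pq\log q}+1\Big).
\]
For $p\le\sqrt n$ we obtain
\[
X_p\ll\sqrt{\frac n{p\log p}},\qquad
Y_p\ll\sqrt{\frac n{p\log p}}\Big(\frac1{\log p}+\frac{p^2}n\Big),
\]
and hence
\[
\sum_{y<p\le\sqrt n}(2X_pY_p+Y_p^2)
\ll\sum_{y<p\le\sqrt n}\Big(\frac n{p(\log p)^2}+\frac p{\log p}\Big)
\ll\frac n{(\log y)^2}.
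\]
For $p>\sqrt n$ we have $X_p=1$ and $Y_p\ll np^{-3/2}(\log(2n/p))^{-1/2}$.
Considering $p\le n^{3/4}$ and $p>n^{3/4}$ separately, we find
\[
\sum_{\sqrt n<p\le n}(2X_pY_p+Y_p^2)\ll\frac n{(\log n)^2}.
\]

We turn to $Z_p$. Suppose first that $y<p\le n^{1/4}$. For $d\le\sqrt n$,
\eqref{eq:FL} shows that $O(n\delta_d/p)$ multiples $j$ of $p$ have $d(j)=d$.
By Lemma \ref{lem:x},
\[
Z_p\ll\frac{S\sqrt n}p\ll\frac{\sqrt{ny}}{p\log y}.
\]
For $p>n^{1/4}$ the same lemma gives $Z_p\le y^2\sqrt n/p$. In every case
$X_p+Y_p+Z_p\ll\sqrt{n/p}$. So the terms of \eqref{eq:cross} that involve $Z_p$
have sum
\[
\ll\frac{n\sqrt y}{\log y}\sum_{p>y}p^{-3/2}+ny^2\sum_{p>n^{1/4}}p^{-3/2}
\ll\frac n{(\log y)^2}.
\]
This proves \eqref{eq:cross}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kappa}}
Fix $y$. By Propositions \ref{prop:lb} and \ref{prop:ub}, every limit point of
$\frac1n\log(A(n)/A_0(n))$ lies between $\log\kappa_y$ and
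$\log\kappa_y+O(1/(\log y)^2)$. Since $y$ is arbitrary, the sequence has a
limit, say $\log\kappa$, and
\begin{equation}\label{eq:rate}
0\le\log\kappa-\log\kappa_y\ll1/(\log y)^2\quad\text{for all }y\ge2.
\end{equation}
Applying the two propositions and \eqref{eq:rate} with $y=y_0$ gives the formula
in the theorem. The bound $\kappa\ge2/\sqrt3$ is proved in Section
\ref{sec:comp}.

\subsection{Proof of Theorem \ref{thm:A}}
By Stirling's formula,
\[
\frac1n\log\frac{n!}{A_0(n)}=\sum_{p\le n}\frac{\ell_p}n\log\frac n{\ell_p}+o(1).
\]
The primes above $\sqrt n$ contribute $1+o(1)$. Fix a large number $u$, and
write $v=\log n/\log p$. For $n^{1/u}<p\le\sqrt n$, \eqref{eq:Buch} gives
\[
\frac{\ell_p}n=\frac1{p\log p}\left(\omega(v-1)+O\Big(\frac1{\log p}+\frac{p^2}n\Big)\right).
\]
As $t=p\ell_p/n\ll1/\log p$, we have $t\log(1/t)=o(1)$. So we may replace
$\log(n/\ell_p)$ with $\log p$, and these primes contribute
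\[
\int_2^u\omega(v-1)\frac{dv}v+o(1).
\]

For $p\le n^{1/u}$, \eqref{eq:FL} gives
$\ell_p/n=\lambda_p(1+O(e^{-v}+1/\log n))$. By Mertens's theorems,
\[
\lambda_p\log\frac1{\lambda_p}=\frac{e^{-\gamma}}p
\left(1+O\Big(\frac{\log\log3p}{\log p}\Big)\right),
\]
so for some constant $b_0$,
\[
\sum_{p\le z}\lambda_p\log\frac1{\lambda_p}=e^{-\gamma}\log\log z+b_0+o(1)
\quad(z\to\infty).
\]
Also $\sum_{p\le n^{1/u}}e^{-v}/p\ll e^{-u}+o(1)$. Thus the primes up to
$n^{1/u}$ contribute $e^{-\gamma}(\log\log n-\log u)+b_0+O(e^{-u})+o(1)$.
Letting $u\to\infty$, we get
\[
\frac1n\log\frac{n!}{A_0(n)}=e^{-\gamma}\log\log n+b+o(1),
\]
where
\[
b=b_0+1-e^{-\gamma}\log2+\int_2^\infty\big(\omega(v-1)-e^{-\gamma}\big)\frac{dv}v.
\]
Theorem \ref{thm:A} now follows from Theorem \ref{thm:kappa}, with
$c=e^b/\kappa$.

\subsection{A typical anti-coprime permutation}

\begin{corollary}
Choose $\sigma$ uniformly among the anti-coprime permutations of $[n]$.
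\begin{enumerate}
\item For $y$ as in \eqref{eq:y}, with probability $1-o(1)$ there are only
$O(n/(\log y)^2)$ numbers $j$ with $p(j)>y$ and $p(\sigma(j))\ne p(j)$. In
particular, $\sigma$ fixes almost all of the primes up to $n$.
\item For each $h\ge2$, the proportion of $j\in[n]$ with
$h\mid\gcd(j,\sigma(j))$ converges in probability to a constant.
\end{enumerate}
\end{corollary}
\begin{proof}
For a set $\mathcal E$ of pairs, let $N$ be the number of $j$ with
$(j,\sigma(j))\in\mathcal E$, and let $T=\sum_{(j,k)\in\mathcal E}B_{jk}$, with
$B$ as in the proof of Proposition \ref{prop:ub}. Multiply the entries of $B$
in $\mathcal E$ by $e^t$, where $|t|\le1$, and repeat that proof. Dividing by
the lower bound of Proposition \ref{prop:lb}, we get
\begin{equation}\label{eq:mgf}
\mathbb E\,e^{tN}\le\exp\big((e^t-1)T+O(n/(\log y)^2)\big).
\end{equation}

For (1), let $\mathcal E$ be the set of pairs with $p(j)>y$ and
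$p(k)\ne p(j)$. Then $T\ll n/(\log y)^2$ by \eqref{eq:cross}, and we apply
Markov's inequality with $t=1$. Taking $y=y_0$ gives the assertion about
primes, since a prime above $\sqrt n$ is the only number up to $n$ having it as
least prime factor.

For (2), fix $y>h$ and let $\mathcal E$ be the set of pairs of multiples of
$h$. Then $T/n=(\frac1n\sum_{h\mid j}x_{d(j)})^2$ for large $n$. By
periodicity this tends to a limit $\nu_y$, and $\nu_y\le1$ by
\eqref{eq:total} applied to the ordinary pairs. Taking $t=\pm1/\log y$ in
\eqref{eq:mgf} shows that $N/n=\nu_y+O(1/\log y)$ with probability $1-o(1)$.
So $\nu_y$ converges as $y\to\infty$, and $N/n$ converges in probability to the
same limit.
\end{proof}

\section{Computing $\kappa$}\label{sec:comp}

By \eqref{eq:rate}, each finite system \eqref{eq:x} gives a lower bound for
$\kappa$, and these bounds converge to $\kappa$. For $y=2$ we have
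$x_2=\sqrt2$ and $\kappa_2=1$. For $y=3$ the densities are $\delta_2=\frac13$
and $\delta_3=\delta_6=\frac16$, and the solution of \eqref{eq:x} is
\[
x_2=\tfrac32,\qquad x_3=2,\qquad x_6=1.
\]
Since $\lambda_2=\frac12$ and $\lambda_3=\frac16$,
\[
\log\kappa_3=-\tfrac23\log\tfrac32-\tfrac13\log2+\tfrac12\log2+\tfrac16\log6
=\log2-\tfrac12\log3.
\]
Hence $\kappa\ge\kappa_3=2/\sqrt3=1.1547\ldots$, which completes the proof of
Theorem~\ref{thm:kappa}.

For comparison, the values of $A(n)$ listed in \cite{P1} give the following.
\[
\begin{array}{c|ccccc}
n&6&12&18&24&30\\\hline
(A(n)/A_0(n))^{1/n}&1.049&1.091&1.139&1.177&1.204
\end{array}
\]

\section{The gcd matrix}\label{sec:gcd}

For a function $F$ on $[n]$, write $\av F=\frac1n\sum_{j\le n}F(j)$. Let
$J_s(d)=d^s\prod_{p\mid d}(1-p^{-s})$, which is positive for $s>0$. Since
\[
\gcd(j,k)^s=\sum_{d\mid j,\ d\mid k}J_s(d),
\]
Smith's matrices are positive semidefinite.

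Let $M$ be any positive semidefinite $n\times n$ matrix with positive entries.
For a positive function $F$ on $[n]$, let $W(j)=F(j)\sum_kM_{jk}F(k)$, and put
\[
U(F)=\log\av W-2\av{\log F},\qquad \Delta(F)=\log\av W-\av{\log W}\ge0.
\]
We then have
\begin{equation}\label{eq:sandwich}
U(F)-2\Delta(F)-1\le\frac1n\log\perm M\le U(F).
\end{equation}
For the upper bound, apply Lemma \ref{lem:upper} with $\mathcal I=\emptyset$ to
the matrix with entries $F(j)M_{jk}F(k)/\av W$. For the lower bound, write
$M_{jk}=u_j\cdot u_k$, and apply Lemma \ref{lem:MN} with every $v_k$ equal to
$\sum_jF(j)u_j$. This gives
\[
\perm M\ge\frac{n!}{(n\av W)^n}\prod_j\frac{W(j)^2}{F(j)^2},
\]
and we use $n!\ge(n/e)^n$.

\subsection{The order of magnitude}
We first prove \eqref{eq:uniform}. Let $L=\min(\log n,1/|s-1|)$, $z=e^L$, and
$s_+=\max(0,s-1)$. Let $\Omega_z(m)$ count the prime factors of $m$ up to $z$,
with multiplicity. For $t\in\{\theta,\theta^2\}$ and $X\ge1$,
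\begin{equation}\label{eq:Tz}
\sum_{m\le X}t^{\Omega_z(m)}\asymp X\min(\log2X,L)^{t-1}.
\end{equation}
The upper bound is the usual one for nonnegative multiplicative functions
\cite[Chapter III.3]{T}. The lower bound follows from \eqref{eq:SD} if
$X\le z^3$. For larger $X$, count the products $ab\le X$ in which $a\le z$ and
$b$ has no prime factor up to $z$.

We use \eqref{eq:sandwich} with $M_{jk}=\gcd(j,k)^s$ and
$F=\theta^{\Omega_z}$, so that
\[
W(j)=F(j)\sum_{d\mid j}J_s(d)F(d)\sum_{m\le n/d}F(m).
\]
Group the values of $d$ into ranges $e^i\le d<e^{i+1}$. By \eqref{eq:Tz},
\begin{align*}
\av W&\le\frac1n\sum_{d\le n}d^sF(d)^2\Big(\sum_{m\le n/d}F(m)\Big)^2\\
&\ll n\sum_{0\le i\le\log n}e^{(s-1)i}\min(i+1,L)^{\theta^2-1}
\min(\log n-i+1,L)^{2\theta-2}.
\end{align*}
Here $e^{(s-1)i}\ll n^{s_+}e^{-i'/L}$, with $i'=i$ if $s\le1$ and
$i'=\log n-i$ if $s>1$. The exponents $\theta^2-1$ and $2\theta-2$ both exceed
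$-1$, and at least one of $i$ and $\log n-i$ is at least $L/2$. As
$\theta+\theta^2=1$, it follows that
\begin{equation}\label{eq:Wup}
\av W\ll n^{1+s_+}L^{\theta^2+2\theta-2}=n^{1+s_+}L^{\theta-1}.
\end{equation}

In the other direction, \eqref{eq:Tz} gives
$W(j)\gg nL^{\theta-1}j^{s_+}\rho(j)$, where $\rho$ is the multiplicative
function
\[
\rho(j)=j^{-s_+}F(j)\sum_{d\mid j}J_s(d)F(d)/d.
\]
For $p\le z$ we have $|s-1|\log p\le(\log p)/L\le1$. So $\rho(p)\gg1$, and
\[
\rho(p)=p^{-s_+}\Big(\theta+\theta^2\,\frac{p^s-1}p\Big)
=1+O\Big(\frac{\log p}L+\frac1p\Big).
\]
This is the step that dictates the choice of $\theta$. For $p>z$ we have
$\rho(p)\ge1$, and for all prime powers $\rho(p^a)\ge\theta^ap^{-a/2}$. Hence
$\av{\log\rho}\ge-O(1)$, and so
\[
\av{\log W}\ge\log(n^{1+s_+}L^{\theta-1})-O(1).
\]
With \eqref{eq:Wup}, this shows that $\Delta(F)=O(1)$. Since
$\av{\Omega_z}=\log L+O(1)$, it also shows that
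$U(F)=(1+s_+)\log n+\beta\log L+O(1)$. This proves \eqref{eq:uniform}.

\subsection{A criterion for convergence}
To obtain a limit we must choose $F$ with $\Delta(F)$ small. At $s=1$ our choice
will depend on the sizes of the large prime factors of $j$. We record these by
the completely additive functions
\[
\tau_i(j)=\sum_{p^a\|j}a\Big(\frac{\log p}{\log n}\Big)^i\qquad(i=1,2,\dots),
\]
which take values in $[0,1]$ for $j\le n$. Call $F$ \emph{simple} if
\[
F(j)=f\big(\gcd(j,Q),\tau_1(j),\dots,\tau_r(j)\big),
\]
where $Q$, $r$, $f$ are independent of $n$, and $f$ is continuous in its last
$r$ variables on $[0,1]^r$. Call it \emph{positive} if $f>0$. A continuous
function of finitely many simple functions is simple.

Write $1_h$ for the indicator function of the multiples of $h$. By the
Weierstrass theorem, a simple function can be approximated uniformly by linear
combinations of functions $1_h\Pi$, where $\Pi$ is a monomial in the $\tau_i$.

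The next lemma is a weak form of the limit laws of Billingsley \cite{Bi} and of
Elboim and Gorodetsky \cite{EG}. We include the short proof.

\begin{lemma}\label{lem:PD}
Fix $0<t\le1$, $\epsilon>0$, and a monomial $\Pi=\tau_{i_1}\cdots\tau_{i_k}$.
There is a constant $C$, depending only on $t$ and $\Pi$, such that uniformly
for $\epsilon\le v\le1$,
\[
\sum_{m\le n^v}t^{\Omega(m)}\Pi(m)=\big(Cv^{i_1+\dots+i_k}+o(1)\big)T_t(n^v).
\]
Consequently, $\av F$ converges for every simple $F$.
\end{lemma}
\begin{proof}
We allow $n$ to be real, and then by homogeneity it suffices to take $v=1$. We
use induction on $k$, the case $k=0$ being trivial. Write $\Pi=\tau_i\Pi'$ and
$\xi=\log p/\log n$. The sum equals
\[
\sum_{p^a\le n}t^a\xi^i\sum_{m\le n/p^a}t^{\Omega(m)}\Pi'(p^am).
\]
By \eqref{eq:SD} and Chebyshev's estimate, the terms with $a\ge2$ or
$p^a>n^{1-\epsilon}$ contribute $(O(\epsilon^t)+o(1))T_t(n)$. For the other
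terms, additivity and the induction hypothesis show that the inner sum is
\[
\big(g(\xi)+o(1)\big)(1-\xi)^{t-1}T_t(n)/p
\]
for a fixed polynomial $g$. Summing over $p$ by Mertens's theorem and letting
$\epsilon\to0$, we obtain the assertion with
$C=t\int_0^1\xi^{i-1}(1-\xi)^{t-1}g(\xi)\,d\xi$.

For the last statement take $t=1$, and note that $\Pi(hm)=\Pi(m)+o(1)$ for
fixed $h$.
\end{proof}

Say that a sequence of functions $H$ on $[n]$ is \emph{approximable} if for each
$\epsilon>0$ there is a simple $G$ with $\limsup\av{|H-G|}<\epsilon$. In that
case $\av H$ converges, by Lemma \ref{lem:PD}.

\begin{proposition}\label{prop:conv}
For each $n$, let $M$ be a positive semidefinite $n\times n$ matrix with
positive entries. Suppose that
\begin{enumerate}
\item[(i)] $\frac1n\sum_j\max_kM_{jk}\to0$;
\item[(ii)] $\av{(M1)^{-1/2}}=O(1)$, where $M1$ is the vector of row sums;
\item[(iii)] $MF$ is approximable for every simple $F$.
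\end{enumerate}
Then $\frac1n\log\perm M$ tends to a finite limit.
\end{proposition}
\begin{proof}
Let $F$ be positive and simple. By (iii), $\av W$ converges, and by (ii) and
Jensen's inequality, its limit is positive and $\Delta(F)$ is bounded. So
$U(F)$ converges. Let $u$ be the infimum of $\lim U(F)$ over all such $F$. It is
finite by \eqref{eq:sandwich}.

Apply Lemma \ref{lem:upper} to the matrix with entries $F(j)M_{jk}F(k)/\av W$,
now with $\mathcal I=[n]$. By (i) and the Cauchy--Schwarz inequality, the error
term is $o(n)$. Thus
\[
\limsup\frac1n\log\perm M\le u-1.
\]
By \eqref{eq:sandwich}, the matching lower bound will follow if we show that
\begin{equation}\label{eq:gap}
\limsup\Delta(F)\le\lim U(F)-u.
\end{equation}

Let $0<\epsilon<1$. Choose a simple $G\ge0$ with $\av{|W-G|}<\epsilon^2$ for
all large $n$, and let $H=(G+\epsilon)^{-1/2}$. Then $FH$ is positive and
simple. Since $2H(j)H(k)\le H(j)^2+H(k)^2$,
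\[
\frac1n\sum_{j,k}F(j)H(j)M_{jk}F(k)H(k)\le\av{WH^2}
\le1+\frac{\av{|W-G|}}\epsilon\le1+\epsilon.
\]
Using $\log(1+x)\le\sqrt x$, we also have
\[
-2\av{\log H}\le\av{\log(W+\epsilon)}+\epsilon
\le\av{\log W}+\sqrt\epsilon\,\av{W^{-1/2}}+\epsilon.
\]
By (ii), these give $U(FH)\le U(F)-\Delta(F)+O_F(\sqrt\epsilon)$. But
$\lim U(FH)\ge u$, and \eqref{eq:gap} follows on letting $\epsilon\to0$.
\end{proof}

\subsection{The case $0<s<1$}
Take $M_{jk}=\gcd(j,k)^s/n$. The entries are at most $n^{s-1}$ and the row sums
are at least $1$, so (i) and (ii) hold. For simple $F$,
\[
MF(j)=\sum_{d\mid j}J_s(d)\av{1_dF}.
\]
Each $\av{1_dF}$ converges, and the terms with $d>D$ have mean absolute value
$O(\sum_{d>D}d^{s-2})$. So (iii) holds too, and Theorem \ref{thm:G} follows in
this case.

\subsection{The case $s=1$}
Here we take
\[
M_{jk}=\frac{(\log n)^{1-\theta}}n\,\theta^{\Omega(j)+\Omega(k)}\gcd(j,k).
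\]
Since $\av\Omega-\log\log n$ converges and $1-\theta=\theta^2$, the difference
\[
\frac1n\log\frac{G_1(n)}{n!\,(\log n)^{\beta n}}-\frac1n\log\perm M
\]
converges. So it is enough to verify the hypotheses of Proposition
\ref{prop:conv}.

Let $d=\gcd(j,k)$. As $p\theta>1$ for every prime $p$, we have
$\theta^{\Omega(k)}d\le\theta^{\Omega(d)}d\le\theta^{\Omega(j)}j$. So
$M_{jk}\le(\log n)^{1-\theta}\theta^{2\Omega(j)}$. By \eqref{eq:SD}, this has
mean $O((\log n)^{\theta^2-\theta})$, which proves (i).

Next, write
\[
MF(j)=\sum_{d\mid j}r(j,d)E(d),
\]
where
\[
r(j,d)=\theta^{\Omega(j)+\Omega(d)}\frac{\varphi(d)}d,\qquad
E(d)=\frac dn(\log n)^{1-\theta}\sum_{m\le n/d}\theta^{\Omega(m)}F(dm).
\]
The function $r(j)=\sum_{d\mid j}r(j,d)$ is multiplicative, with
$r(p)=1-\theta^2/p$ and $\theta^a\le r(p^a)\le1$. So $r^{-1/2}=1*g$, where
$g(p)=O(1/p)$ and $|g(p^a)|\le\theta^{-a/2}<1.3^a$. Then $\sum|g(m)|/m$
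converges, and so $\av{r^{-1/2}}=O(1)$. For $F=1$ we have $E(d)\gg1$ by
\eqref{eq:SD}. This proves (ii).

For (iii), suppose that $|F|\le1$, and fix $0<\epsilon\le\frac12$. By
\eqref{eq:SD}, for large $n$,
\begin{align}
\frac1n\sum_{j\le n}\sum_{\substack{d\mid j\\ d>n^{1-\epsilon}}}r(j,d)|E(d)|
&\ll(\log n)^{1-\theta}\sum_{n^{1-\epsilon}<d\le n}
\frac{\theta^{2\Omega(d)}}d\Big(\log\frac{2n}d\Big)^{2\theta-2}\notag\\
&\ll(\log n)^{\theta^2-\theta}(\epsilon\log n)^{2\theta-1}
=\epsilon^{2\theta-1}.\label{eq:tail}
\end{align}
For $d\le\sqrt n$ we have $E(d)\ll1$, so $\av{M1}=O(1)$. It therefore suffices
to prove (iii) for $F=1_h\Pi$, with $\Pi$ a monomial.

Let $\tau(d)$ denote the vector of the finitely many $\tau_i(d)$ that occur,
including $\tau_1(d)$, and let $v=1-\tau_1(d)$. The condition $h\mid dm$ says
that $h/\gcd(d,h)$ divides $m$. By additivity, Lemma \ref{lem:PD} and
\eqref{eq:SD}, uniformly for $v\ge\epsilon/2$,
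\[
E(d)=v^{\theta-1}\,\Psi_0(\gcd(d,h),\tau(d))+o(1),
\]
where $\Psi_0$ is a fixed polynomial for each value of $\gcd(d,h)$. Multiply
$E(d)$ by a continuous function of $v$ that rises from $0$ for
$v\le\epsilon/2$ to $1$ for $v\ge\epsilon$. By \eqref{eq:tail}, this changes
$MF$ by $O(\epsilon^{2\theta-1})$ in mean. For large $n$, the product is
uniformly within $\epsilon$ of some $\Psi(\gcd(d,h),\tau(d))$, with $\Psi$ again
polynomial in $\tau(d)$. Since $2\theta>1$ and $r(j)\le1$, it remains to show
that
\begin{equation}\label{eq:last}
\sum_{d\mid j}r(j,d)\,\Psi(\gcd(d,h),\tau(d))
\end{equation}
is approximable.

Let $z\ge h$ be a large integer and let $Q=z!$. Outside a set whose upper
density tends to $0$ as $z\to\infty$, we have $j=j_1j_2$, where $j_1=\gcd(j,Q)$
and $j_2$ is a product of distinct primes exceeding $z$. Factor $d=d_1d_2$
accordingly. Then $\gcd(d,h)=\gcd(d_1,h)$ and $\tau(d)=\tau(d_2)+o(1)$. We may
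replace $\varphi(d_2)/d_2$ with $1$, at a cost of $O(\sum_{p\mid j_2}1/p)$,
which has mean $O(1/z)$.

Because $\theta+\theta^2=1$, the weights $\theta^{\Omega(j_2)+\Omega(d_2)}$ are
the law of a random divisor $d_2$ that contains each prime of $j_2$
independently with probability $\theta^2$. The joint cumulant of
$\tau_{i_1}(d_2),\dots,\tau_{i_k}(d_2)$ is a constant times
$\tau_{i_1+\dots+i_k}(j_2)$. So the expected value of
$\Psi(\gcd(d_1,h),\tau(d_2))$ is a polynomial $\Psi_1$ in the numbers
$\tau_i(j_2)=\tau_i(j)+o(1)$. This polynomial depends on $\gcd(d_1,h)$ but not
on $z$. Thus \eqref{eq:last} is approximated by the simple function
\[
\sum_{d_1\mid j_1}r(j_1,d_1)\,\Psi_1\big(\gcd(d_1,h),\tau_1(j),\tau_2(j),\dots\big).
\]
This function and \eqref{eq:last} are both bounded independently of $z$ and
$n$, so the excluded $j$ do no harm. This proves (iii), and with it Theorem
\ref{thm:G} for $s=1$.

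\subsection{The case $s>1$}
Here we split $[n]$ into small blocks, in the spirit of the work on divisor
permutations in \cite{P2} and \cite{M}. We have $G_s(n)=n!^s\perm K$, where
\[
K_{jk}=(ab)^{-s/2}\quad\text{if }j/k=a/b\text{ in lowest terms}.
\]
Fix $y$. Let $K'$ be obtained from $K$ by replacing an entry with $0$ whenever
$ab$ has a prime factor exceeding $y$. Then $K'$ is block diagonal, with one
block for each $m\le n$ that has no prime factor up to $y$. The blocks are
principal submatrices of $K$, so $K'$ is positive semidefinite.

Let $f(t)$ be the logarithm of the permanent of $(K_{ab})$, where $a$ and $b$
run over the integers up to $t$ having no prime factor exceeding $y$. Then $f$
is nondecreasing, and $0\le f(t)\ll_y\sqrt t$. Since
$\log\perm K'=\sum_mf(n/m)$,
\[
\frac1n\log\perm K'\longrightarrow\prod_{p\le y}\Big(1-\frac1p\Big)\int_0^1f(1/v)\,dv.
\]

Every principal submatrix of $K'$ has permanent at most $\perm K'$, since the
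entries are nonnegative and the diagonal entries are $1$. By Lemma
\ref{lem:MN}, the same is true of every square submatrix. Expanding $\perm K$
according to the entries taken from $K-K'$, we get
\[
\perm K'\le\perm K\le\perm K'\prod_j\Big(1+\sum_k(K_{jk}-K'_{jk})\Big).
\]
A given ratio $a/b$ occurs for at most $n/\max(a,b)\le n/\sqrt{ab}$ pairs
$j,k$. So
\[
0\le\frac1n\log\frac{\perm K}{\perm K'}\le\sum_{ab>y}(ab)^{-(s+1)/2}.
\]
As $s>1$, the right side tends to $0$ as $y\to\infty$. Hence
$\frac1n\log\perm K$ converges, and the proof of Theorem \ref{thm:G} is
complete.

\end{document}
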